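\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\Sigma^\infty_+}
\newcommand{\tK}{\tau_{K}}
\newcommand{\tA}{\tau_{A}}
\newcommand{\tBG}{\tau_{BG}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[When the Trace Factors Through the Transfer]{When the Trace Map Factors Through the Becker-Gottlieb Transfer}
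\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transfer, trace, algebraic K-theory of spaces, free loop space}
\subjclass{Primary: 19D10; Secondary: 19D55, 55R12, 55R70}

\begin{abstract}
Dorabia{\l}a and Johnson, and then Lind and Malkiewich, recovered the Becker-Gottlieb transfer of a fibration $p:E\to X$ by applying the B\"okstedt trace to the algebraic K-theory transfer and evaluating free loops at a point. We study what the evaluation discards. For every perfect fibration we compute the entire excisive approximation to the trace. Besides the Becker-Gottlieb transfer there is one further term, the product of the Euler class with a class in $\pi^{-2}(X)$. We then show, for $r\geq1$, that the evaluation can be omitted for all perfect fibrations with $r$-connected fibers over finite $n$-complexes if and only if $n\leq\min(2r,r+5)$. We also find the optimal range at each prime.
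\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about diffeomorphisms of a high dimensional manifold $Y$ passes through Waldhausen's spectrum $A(Y)$. It splits as
\[A(Y)\simeq \Q Y\vee \Wh(Y),\]
where the second summand governs stable pseudoisotopies. The first summand is included by the assembly map $\alpha$. It is split off by the B\"okstedt trace $\tr:A(Y)\to\Q\Lambda Y$ to the free loop space, followed by the evaluation $e:\Lambda Y\to Y$.

A fibration $p:E\to X$ is perfect if its fibers are finitely dominated. It then has a transfer $\tA(p):A(X)\to A(E)$, and one wants to compare $\tK(p)=\tA(p)\alpha$ with the Becker-Gottlieb transfer $\tBG(p):\Q X\to\Q E$. For smooth bundles, Dwyer, Weiss and Williams \cite{DWW} showed that $\tK(p)\simeq\alpha\tBG(p)$. Dorabia{\l}a and Johnson \cite{DJ} proved
\begin{equation}\label{old}
e\circ\tr\circ\,\tK(p)\simeq\tBG(p)
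\end{equation}
for compact ANR bundles over finite complexes. Lind and Malkiewich \cite{LM} extended \eqref{old} to all perfect fibrations; see also \cite{CCRY}.

With the hypothesis settled, it remains to strengthen the conclusion. Let $c:E\to\Lambda E$ include the constant loops. Since $ec=1$, the natural strengthening is
\begin{equation}\label{new}
\tr\circ\,\tK(p)\simeq c\circ\tBG(p):\Q X\to\Q\Lambda E .
\end{equation}
This follows from \cite{DWW} for bundles of compact topological manifolds. By a theorem of Klein and Williams \cite{KW}, it therefore holds when $p$ has a section, the fibers are $r$-connected, and $X$ is finite of dimension at most $2r$. A section is automatic only up to dimension $r+1$.

On the other hand, if \eqref{new} always held then Becker-Gottlieb transfers would compose. This was recently disproved by Lehner, Malkiewich and Naef \cite{LMN}, and by Naef and Stoll \cite{NS}, who used their rational model \cite{NS2} for the free loop transfer.

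Our first result refines \eqref{old} for every perfect fibration. The trace of $\tK(p)$ lifts to a map $\tau_\Lambda(p)$ into the loops that stay in a fiber. On such loops there is a secondary evaluation $e'$, with values in the double desuspension of the mapping cone of $p$. Every natural map from $\Q\Lambda(-)$ to an excisive functor factors through the pair $(e,e')$. Theorem \ref{formula} says that
\[(e,e')\circ\tau_\Lambda(p)\simeq\big(\tBG(p),\ \kappa(p)\cdot\eu(p)\big).\]
Here $\eu(p)$ is the stable Euler class, and $\kappa(p)\in\pi^{-2}(X)$ depends only on the fiberwise suspension spectrum of $E$. When $\dim X<2r$, this computes the unevaluated trace completely.

The second term is not always zero, and finding where it first appears gives the main result.

\begin{introthm}[Theorem \ref{main}]
Let $r\geq1$. The identity \eqref{new} holds for all perfect fibrations with $r$-connected fibers over finite complexes of dimension at most $n$ if and only if
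\[n\leq\min(2r,\ r+5).\]
After localizing at an odd prime $\ell$, the exact bound is $\min(2r,\ r+\max(6,2\ell-4))$. Rationally it is $2r$.
\end{introthm}

For comparison, connectivity estimates for the assembly map give the range $\min(2r,r+4)$. They cannot get past $r+6$ at any prime, because $K_5(\Z)$ is infinite.

Our method is to exploit the invariance of the trace under rotation of loops, an idea which goes back to Goodwillie's work on the derivative of $A$-theory \cite{G1}. The extra term appears because the fibers have no basepoint. We compute it using the work of Rognes \cite{R2,R3} and of Blumberg and Mandell \cite{BM} on the cyclotomic trace. Our examples are made by wedging spheres onto the fibers, as in \cite{LMN}, and by the plus construction, as in Raptis \cite{Rap}.

Section 2 contains the background, the constructions of $e'$ and $\kappa$, and the precise statements. Section 3 proves the formula, and section 4 proves \eqref{new} in the stated range. Section 5 shows that $\kappa$ is nontrivial at each prime. Section 6 builds the fibrations which show that the range is optimal.

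\section{Notation and Background}

\subsection{Fibrations and Sections}

We treat spaces and spectra as $\infty$-categories, so limits, colimits and naturality are homotopy coherent. A spectrum is $k$-connective if its homotopy vanishes below degree $k$, and a map is $k$-connected if its fiber is $k$-connective. We write $\Sph$ for the sphere spectrum, $\D$ for the Spanier-Whitehead dual, $\T$ for the circle group, and $\epsilon$ for any map induced by $Y\to *$. Throughout, $r\geq1$ and $\ell$ is a prime.

Given $p:E\to X$ with fibers $F_x$, and a functor $G$ from spaces to spectra, put
\[\Gamma_p(G)=\pi_0\lim_{x\in X}G(F_x).\]
Such a section induces a map $\Q X\to\colim_x G(F_x)\to G(E)$. If $\dim X\leq n$, obstruction theory shows that $\Gamma_p(G)$ depends only on the fiberwise $n$th Postnikov section, and that a fiberwise $n$-connected map is surjective on $\Gamma_p$. If $X$ is finite, $\Gamma_p$ commutes with localization.

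\subsection{The Transfer and the Trace}

We take $A(Y)$ to be the K-theory of compact parametrized spectra over $Y$. The constant sphere spectra over the fibers of a perfect fibration define the Euler characteristic $\chi(p)\in\Gamma_p(A)$. The map it induces is $\tK(p)$; see \cite[\S5]{DJ}.

Put $L(Y)=\Q\Lambda Y$, with $\T$ acting by rotation. The trace $\tr:A(Y)\to L(Y)$ lifts naturally to $\tr^\T:A(Y)\to L(Y)^{h\T}$. This lift preserves the unit when $Y=*$. After $\ell$-completion it factors through the cyclotomic trace to $\TC(Y)$ \cite{BHM,NiS}, which we always take to be $\ell$-complete. Note that the map called $\tr$ in \cite{DJ} is our $e\circ\tr$.

Let $Z(Y)$ be the cofiber of $c:\Q Y\to L(Y)$. Then $e$ gives a natural splitting $L(Y)\simeq\Q Y\vee Z(Y)$.

\begin{defn}
The \emph{defect} $\delta(p)\in\Gamma_p(Z)$ is the image of $\tr\chi(p)$.
\end{defn}

By \eqref{old}, which is \cite[Corollary 1.3]{LM}, the defect induces the map $\tr\tK(p)-c\,\tBG(p)$. It is compatible with pullback of fibrations.

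\subsection{Results Quoted from Algebraic K-theory}

\begin{itemize}
\item[(K1)] The splitting $A(Y)\simeq\Q Y\vee\Wh(Y)$ is natural \cite{W2}. The groups $\pi_iA(*)$ are finitely generated \cite{Dw}, and $\Wh(*)$ is $3$-connective with $\pi_3\Wh(*)=\Z/2$ (see \cite{R2}).
\item[(K2)] If $Y$ is $r$-connected, then $\Wh(Y)\to\Wh(*)$ is $(2r+1)$-connected. For suspensions this follows from the formula $\tilde A(\Sigma Y')\simeq\bigvee_{k\geq1}\Sigma^{\infty+1}(Y'^{\wedge k})_{hC_k}$ for connected $Y'$ \cite{CCGH,BCC}. The general case follows because $\Sigma\Omega Y\to Y$ is $(2r+1)$-connected, and so is the map it induces on $A$.
\item[(K3)] If $Y$ is simply connected, the cyclotomic trace is an $\ell$-adic equivalence from the fiber $\tilde A(Y)$ of $\epsilon$ to the corresponding fiber $\widetilde{\TC}(Y)$ \cite{Dun}.
\item[(K4)] Let $\Phi$ be the fiber of $A(*)^\wedge_\ell\to\TC(*)$. For $\ell=2$, $\pi_3\Phi\cong\Z/16$ \cite{R2}. For $\ell=3$, $\Phi\simeq j\vee\Sigma^{-2}ko$, so $\pi_4\Phi=0$ \cite{R3}. For all odd $\ell$, $\Phi$ agrees in degrees $\geq2$ with the shifted Anderson dual $\Sigma^{-1}I_{\Z_\ell}L_{K(1)}K(\Z)$ \cite{BM}.
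\end{itemize}

\subsection{Constructing the Secondary Evaluation}

Define $C(Y)$ by the cofiber sequence
\[\Q Y\longrightarrow\Sph\overset{\eu}{\longrightarrow}C(Y).\]
If $Y$ is $r$-connected, then $C(Y)$ is $(r+2)$-connective with $\pi_{r+2}C(Y)=H_{r+1}(Y)$.

The dual of $\T_+\to S^0\to S^\C$ is a fiber sequence $S^{-\C}\to\Sph\to\D\T_+$ of spectra with $\T$-action. Form the pullback
\[\xymatrix{P(Y)\ar[r]\ar[d]&\D\T_+\wedge Y_+\ar[d]^{\epsilon}\\ \Sph\ar[r]&\D\T_+ .}\]
Thus $P(*)=\Sph$ and $P(\emptyset)=S^{-\C}$. The adjoint of the evaluation $\T\times\Lambda Y\to Y$, together with $\epsilon$, defines a natural equivariant map $\pi:L(Y)\to P(Y)$.

The cofiber of $\pi c$ is the fiber of $\epsilon:\Sigma S^{-\C}\wedge Y_+\to\Sigma S^{-\C}$. So there is a natural equivariant cofiber sequence
\begin{equation}\label{cofib}
\Q Y\overset{\pi c}{\longrightarrow}P(Y)\overset{\beta}{\longrightarrow}S^{-\C}\wedge C(Y),
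\end{equation}
where we choose the sign so that $\beta$ is the identity for $Y=\emptyset$. The \emph{secondary evaluation} is $e'=\beta\pi$. It factors through $Z(Y)$. Evaluation at $1\in\T$ splits \eqref{cofib} nonequivariantly, and this identifies $\pi$ with
\[(e,e'):L(Y)\to\Q Y\vee\Sigma^{-2}C(Y).\]
If $Y$ is pointed, then $\Sigma^{-2}C(Y)=\Sigma^{-1}\Sigma^\infty Y$. On based loops, $e'$ is then the desuspension of the counit $\Sigma\Omega Y\to Y$, up to sign.

The unit splits $\Sph^{h\T}=\D(\CP^\infty_+)$ as $\Sph\vee J$, where $J=(S^{-\C})^{h\T}=\D(\CP^\infty)$. The forgetful map $J\to S^{-2}$ is restriction to $\CP^1$.

\begin{defn}
Let $\kappa$ be the composite
\[A(*)\overset{\tr^\T}{\longrightarrow}\Sph^{h\T}\overset{\pr}{\longrightarrow}J\longrightarrow S^{-2}.\]
For a perfect fibration $p$, put $\kappa(p)=\kappa\,\epsilon\,\chi(p)\in\pi^{-2}(X)$.
\end{defn}

Since $\tr^\T$ preserves the unit, $\kappa$ factors through $\Wh(*)$. The maps $\eu$ form the Euler class $\eu(p)\in\Gamma_p(C)$, so we have a product $\kappa(p)\cdot\eu(p)\in\Gamma_p(\Sigma^{-2}C)$.

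\subsection{The Main Results}

Let $\Lambda_XE$ be the space of loops in fibers of $p$, and let $C_p$ be the cofiber of $\Q E\to\Q X$. Then $\colim_xL(F_x)=\Q\Lambda_XE$ and $\colim_xC(F_x)=C_p$. The section $\tr\chi(p)$ induces a lift $\tau_\Lambda(p):\Q X\to\Q\Lambda_XE$ of $\tr\tK(p)$.

\begin{thm}\label{formula}
The transformation $(e,e')$ is the universal map from $L$ to an excisive functor. For every perfect fibration $p:E\to X$,
\[(e,e')\circ\tau_\Lambda(p)\simeq\big(\tBG(p),\ \kappa(p)\cdot\eu(p)\big):\Q X\to\Q E\vee\Sigma^{-2}C_p .\]
If the fibers are $r$-connected and $\dim X<2r$, this equation determines $\tau_\Lambda(p)$.
\end{thm}

\begin{proof}
The first coordinate is \eqref{old}, and the second is Proposition \ref{linear} applied to $\chi(p)$. By Lemma \ref{conn}, $(e,e')$ is $2r$-connected on $r$-connected spaces. Taking the colimit over $X$ gives the last claim. Since $P$ is excisive, the same estimate gives the first claim, by \cite[1.6 and 1.8]{G3}.
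\end{proof}

Let $s_\ell$ be the least $s>3$ for which $\pi_s\Sph$ has $\ell$-torsion. Thus
\[s_2=6,\qquad s_3=7,\qquad s_\ell=2\ell-3\quad(\ell\geq5),\]
and in each case the $\ell$-torsion of that stem has order $\ell$.

\begin{thm}\label{main}
Consider all perfect fibrations with $r$-connected fibers over finite complexes of dimension at most $n$. The identity $\tr\circ\,\tK(p)\simeq c\circ\tBG(p)$ holds for all of them
\begin{itemize}
\item[a)] after localizing at $\ell$, if and only if $n\leq 2r$ and $n<r+s_\ell$;
\item[b)] integrally, if and only if $n\leq\min(2r,r+5)$;
\item[c)] rationally, if and only if $n\leq2r$.
\end{itemize}
\end{thm}

\begin{proof}
Sufficiency in (a) is Proposition \ref{vanish}. Necessity follows from Propositions \ref{sphere} and \ref{torus}. An element of an abelian group is zero exactly when it is zero at every prime, so (a) gives (b). For (c), use (a) with $\ell$ large, together with Proposition \ref{sphere}.
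\end{proof}

For small $r$ the answer can be given one base at a time.

\begin{cor}
Let $r\leq5$ and let $X$ be a finite complex. Then \eqref{new} holds for all perfect fibrations over $X$ with $r$-connected fibers if and only if $H^k(X;\Z)=0$ for all $k>2r$.
\end{cor}

\begin{proof}
If these groups vanish, Lemma \ref{skeleton} reduces \eqref{new} to the $2r$-skeleton, where Theorem \ref{main} applies. Otherwise let $k>2r$ be maximal with $H^k(X;\Z)\neq0$. Obstruction theory gives a map $X\to S^k$ which is nonzero on $H^k$. Pull back the fibration of Proposition \ref{sphere} along it.
\end{proof}

\begin{cor}
Let $p:E\to X$ be a perfect fibration with $r$-connected fibers, with $X$ finite of dimension at most $\min(2r,r+5)$. Then $\tBG(pq)\simeq\tBG(q)\tBG(p)$ for every perfect fibration $q:E'\to E$.
\end{cor}

\begin{proof}
The argument is the usual one. The free loop transfer of \cite{LM} satisfies $\tr\tA=\tau_{\THH}\tr$ and $e\,\tau_{\THH}\,c=\tBG$. Hence
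\[\tBG(pq)=e\tr\tA(q)\tK(p)=e\,\tau_{\THH}(q)\,c\,\tBG(p)=\tBG(q)\tBG(p).\qedhere\]
\end{proof}

\section{Linearization}

\subsection{Rotation Invariance}

On a rotation invariant class, the secondary evaluation depends only on the image of the class under $Y\to*$. We need this with coefficients.

\begin{lemma}\label{rotate}
Let $N$ be a spectrum with trivial $\T$-action, and let $\pr$ be the projection of $N^{h\T}$ away from its summand $N$. The following diagram commutes, naturally in $Y$ and $N$.
\[\xymatrix{(L(Y)\wedge N)^{h\T}\ar[r]^-{e'}\ar[d]_{\epsilon}&(S^{-\C}\wedge C(Y)\wedge N)^{h\T}\\
N^{h\T}\ar[r]^-{\pr}&(S^{-\C}\wedge N)^{h\T}\ar[u]_{\eu}}\]
\end{lemma}

\begin{proof}
The fiber sequence $P(\emptyset)\to P(Y)\to\D\T_+\wedge Y_+$ ends with a coinduced spectrum. It therefore gives a fiber sequence
\[(S^{-\C}\wedge N)^{h\T}\to(P(Y)\wedge N)^{h\T}\to Y_+\wedge N .\]
The map $\pi c$ is equivariant and its source has trivial action, so it splits this sequence naturally. By naturality for $Y\to*$, the resulting projection to $(S^{-\C}\wedge N)^{h\T}$ is $\pr\circ\,\epsilon$.

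On the summand $Y_+\wedge N$, the map $\beta$ is null by \eqref{cofib}. On the other summand it is $\eu$, by naturality for $\emptyset\to Y$. Thus $\beta\simeq\eu\circ\pr\circ\,\epsilon$ on homotopy fixed points. Now precompose with $\pi$.
\end{proof}

\begin{prop}\label{linear}
There is a natural homotopy $e'\circ\tr\simeq\eu\circ\,\kappa\circ\epsilon$ of maps $A(Y)\to\Sigma^{-2}C(Y)$.
\end{prop}

\begin{proof}
Take $N=\Sph$ in Lemma \ref{rotate}, precompose with $\tr^\T$, and forget the action.
\end{proof}

To reach dimension $2r$ we also need a quadratic statement. Let $h:\Sph\to H\Z$ be the unit and $\Delta$ the diagonal, and put
\[e''=(e'\wedge e'\wedge h)\circ\Delta:L(Y)\to\Sigma^{-2}C(Y)\wedge\Sigma^{-2}C(Y)\wedge H\Z .\]
Like $e'$, this map is naturally null on constant loops.

\begin{prop}\label{quadratic}
The composite $e''\circ\tr$ is naturally null.
\end{prop}

\begin{proof}
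Put $N=S^{-\C}\wedge C(Y)\wedge H\Z$. The Thom isomorphism trivializes its $\T$-action, naturally in $Y$. Consider
\[(1\wedge e'\wedge h)\circ\Delta\circ\tr^\T:A(Y)\to(L(Y)\wedge N)^{h\T}.\]
By Lemma \ref{rotate}, it suffices to show that its image in $N^{h\T}$ is naturally null. That image is $(e'\wedge h)\tr^\T$. By Lemma \ref{rotate} again, this factors naturally through a fixed map $A(*)\to(S^{-\C}\wedge H\Z)^{h\T}$. Such a map is null, since the source is connective and the target has homotopy only in negative degrees.
\end{proof}

\subsection{Detecting the Defect}

\begin{lemma}\label{conn}
Let $Y$ be $r$-connected and put $H=H_{r+1}(Y)$. Then $e':Z(Y)\to\Sigma^{-2}C(Y)$ is $2r$-connected. After inverting $2$, the map $e''$ carries the kernel of $\pi_{2r}(e')$ isomorphically onto the invariants of the involution $x\otimes y\mapsto(-1)^ry\otimes x$ of $H\otimes H$.
\end{lemma}

\begin{proof}
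Choose a basepoint, and let $I\simeq\Sigma^\infty\Omega Y$ be the augmentation ideal of the ring spectrum $R=\Q\Omega Y$. It is $r$-connective with $\pi_rI=H$. The spectrum $Z(Y)$ is the colimit of a local system on $Y$ with fiber $I$. We may assume that $Y$ has one vertex and no other cells of dimension at most $r$. Hence $I\to Z(Y)$ is $2r$-connected.

The bar filtration of $\Sigma^\infty Y$ has quotients $\Sigma^kI^{\wedge k}$ for $k\geq 1$. So the fiber of the composite $I\to Z(Y)\to\Sigma^{-1}\Sigma^\infty Y$ is $2r$-connective. Its bottom group $H\otimes H$ maps to $\pi_{2r}I$ by multiplication, up to sign. It follows that $e'$ is $2r$-connected, and that the kernel of $\pi_{2r}(e')$ is generated by the products $xy$ with $x,y\in H$.

In $\THH(R)=L(Y)$ we have $xy=(-1)^ryx$, so the kernel is a quotient of the coinvariants of the involution. The classes $x$ and $y$ are primitive and $e'$ kills the unit, so
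\[e''(xy)=x\otimes y+(-1)^ry\otimes x .\]
This is the norm from coinvariants to invariants, which is bijective once $2$ is inverted.
\end{proof}

\begin{prop}\label{detect}
Let $p$ be a perfect fibration with $r$-connected fibers over a finite complex $X$. Suppose that $\dim X<2r$, or that $\dim X=2r$ and $\ell$ is odd. Then $\delta(p)$ vanishes $\ell$-locally if and only if $\kappa(p)\cdot\eu(p)\in\Gamma_p(\Sigma^{-2}C)$ does.
\end{prop}

\begin{proof}
By Proposition \ref{linear}, $e'\delta(p)=\kappa(p)\cdot\eu(p)$. If $\dim X<2r$, then $e'$ is bijective on $\Gamma_p$ by Lemma \ref{conn}.

In the other case, invert $2$. Follow $e''$ by the map to its bottom Postnikov section, and then by the natural projection of $H\otimes H$ onto the invariants. Call the result $\bar e''$. By Lemma \ref{conn}, the pair $(e',\bar e'')$ is an isomorphism on $\pi_iZ(F_x)$ for $i\leq2r$. So it is bijective on $\Gamma_p$. Finally $\bar e''\delta(p)=0$ by Proposition \ref{quadratic}.
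\end{proof}

\section{Vanishing of the Defect}

\begin{prop}\label{vanish}
Let $p$ be a perfect fibration with $r$-connected fibers over a finite complex of dimension $n$. If $n\leq2r$ and $n<r+s_\ell$, then $\delta(p)$ vanishes $\ell$-locally.
\end{prop}

\begin{proof}
By (K1), $\kappa$ factors through the $3$-connective cover of $S^{-2}$. This cover is $\ell$-locally $(s_\ell-2)$-connective, so $\kappa(p)$ vanishes $\ell$-locally on the $(s_\ell-3)$-skeleton. The Euler class vanishes on the $(r+1)$-skeleton. By cellular approximation of the diagonal, their product vanishes on the $(r+s_\ell-1)$-skeleton. Proposition \ref{detect} now finishes the proof, unless $\ell=2$ and $n=2r$. In that case $r\leq5$.

Let $U(Y)$ be the cofiber of the assembly map $Y_+\wedge A(*)\to A(Y)$. Since $Z(*)=0$, the map $A(Y)\to Z(Y)$ factors naturally through $U(Y)$. By (K1), $U(Y)$ is also the cofiber of $Y_+\wedge\Wh(*)\to\Wh(Y)$. So for $r$-connected $Y$, (K2) gives a natural $(2r+1)$-connected map
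\[U(Y)\to C(Y)\wedge\Wh(*).\]
The target is $(r+5)$-connective. If $r\leq4$, it follows that $\Gamma_p(U)=0$, and we are done.

Suppose $r=5$ and $n=10$. Then $U(Y)$ is $10$-connective, with $\pi_{10}U(Y)=H_6(Y)\otimes\Z/2$. The map to $Z(Y)$ factors through the $10$-connective cover, so it suffices to show that $\pi_{10}U(Y)\to\pi_{10}Z(Y)$ is zero. By naturality and the Hurewicz theorem we may take $Y=S^6$.

The group $\pi_{10}Z(S^6)$ is finitely generated, so we may complete at $2$. The map then factors through $\pi_{10}U'$, where $U'$ is the cofiber of the assembly map $S^6\wedge\TC(*)\to\widetilde{\TC}(S^6)$. By (K2) and (K3), the map $\Sigma^\infty S^6\to\widetilde{\TC}(S^6)$ is a $2$-adic isomorphism on homotopy in degrees at most $10$. Since $\pi_4\Sph=0$, we get
\[\pi_{10}U'=\ker\big(\pi_3\TC(*)\to\pi_9\widetilde{\TC}(S^6)\big)\cong\pi_3\TC(*)/\pi_3\Sph .\]
This group is torsion free by Lemma \ref{tc} below. So the map to it from $\pi_{10}U(S^6)=\Z/2$ is zero.
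\end{proof}

\section{Nontriviality of $\kappa$}

Let $\CP^\infty_{-k}=(S^{-k\C})_{h\T}$ be the stunted projective spectrum. Its cohomology has a basis $x^i$, $i\geq-k$, with $x^i$ in degree $2i$. After completion, the definition of $\kappa$ extends over $\TC(*)$. The splitting in the next lemma is due to B\"okstedt, Hsiang and Madsen \cite{BHM}. We repeat its derivation in order to locate $\kappa$.

\begin{lemma}\label{tc}
After $\ell$-completion, $\TC(*)$ is the wedge of the unit $\Sph$ and $W=\Sigma\CP^\infty_{-1}$, and there is a fiber sequence
\[\Sigma\CP^\infty_{-2}\longrightarrow W\overset{\kappa}{\longrightarrow}S^{-2}\]
whose first map collapses the bottom cell. If $\ell=2$, then $\pi_3W$ is torsion free, and there is $g\in\pi_4W$ with $8g=0$ and $\kappa g=\nu^2$.
\end{lemma}

\begin{proof}
By \cite[IV.3.4 and its proof]{NiS}, there is a pullback of $\ell$-complete spectra
\[\xymatrix{\TC(*)\ar[r]\ar[d]&\Sigma\CP^\infty_+\ar[d]^{\mathrm{Nm}}\\ \Sph^{h\T}\ar[r]^{1-\phi}&\Sph^{h\T}.}\]
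Here $\phi$ is induced by the degree $\ell$ self-map of $\CP^\infty$. On the summand $\Sph$ the map $1-\phi$ is zero. On $J=\lim_k\D(\CP^k)$ it is an equivalence, since it has degree $1-\ell^i$ on the dual of the $2i$-cell.

Write $(t_0,t_1):\Sigma\CP^\infty_+\to\D(\CP^1_+)=\Sph\vee S^{-2}$ for the restriction of the norm. It follows that the fiber $W$ of the retraction $\TC(*)\to\Sph$ is the fiber of $t_0$, and that $(1-\ell)\kappa=t_1$ on $W$.

The norm is natural, and it is an equivalence for the dual of a finite free $\T$-complex. Apply this to the fiber sequence $S^{-k\C}\to\Sph\to\D(S(k\C)_+)$. We find that the fiber of $\Sigma\CP^\infty_+\to\D(\CP^{k-1}_+)$ is $\Sigma\CP^\infty_{-k}$, compatibly in $k$. The cases $k=1,2$ give the first assertion.

Now let $\ell=2$. We have $Sq^2x^{-1}=x^0=Sq^4x^{-2}$. So on the summand $S^1$ of $\Sigma\CP^\infty_+$, the map $t_0$ is $\eta$ and $t_1$ is an odd multiple of $\nu$. Since $\pi_4\Sph=0$, the group $\pi_3W$ is the kernel of $t_0$ on
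\[\pi_3\Sigma\CP^\infty_+=\Z/2\{\eta^2\}\oplus\Z_2 .\]
This kernel is torsion free because $\eta^3\neq0$. Since also $\pi_5\Sph=0$, we have $\pi_4W\cong\pi_4\Sigma\CP^\infty_+$. Take $g$ to be the class of $\nu\in\pi_4S^1$.
\end{proof}

\begin{prop}\label{nontrivial}
For each prime $\ell$ there are a finite pointed complex $M$ of dimension $s_\ell-2$ and a map $w:\Sigma^\infty M\to A(*)$ such that the composite
\[\Sigma^\infty M\overset{\kappa w}{\longrightarrow}S^{-2}\longrightarrow\Sigma^{-2}\Sph/\ell^2\]
is essential.
\end{prop}

\begin{proof}
\emph{The prime $2$.} Let $M=S^3\cup_2e^4$, with pinch map $\varpi:M\to S^4$. For any spectrum, a class in $\pi_4$ becomes null after composing with $\varpi$ exactly when it is divisible by $2$. The boundary of $g$ in $\pi_3\Phi=\Z/16$ is killed by $8$, so it is divisible by $2$. Hence $g\varpi$ lifts to $A(*)^\wedge_2$. Since $\Sigma^\infty M$ is a finite $2$-torsion spectrum, the lift comes from a map $w$ to $A(*)$.

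Then $\kappa w=\nu^2\varpi$. The group $\pi_6(\Sph/4)=\Z/2$ is generated by the image of $\nu^2$. So that image is not divisible by $2$, as required.

\emph{Odd primes.} Put $s=s_\ell$ and $i=(s-3)/2$, so that $i=2$ for $\ell=3$ and $i=\ell-3$ otherwise. We claim that the $2i$-cell of $\CP^\infty_{-1}$ is $\ell$-locally spherical, but that of $\CP^\infty_{-2}$ is not.

For $\ell\geq5$, the spectrum $\CP^{i}_{-1}$ is $\ell$-locally a wedge of spheres, because its cells are even and span only $2\ell-4$ dimensions. In $\CP^\infty_{-2}$ we have $P^1x^{-2}=-2x^{i}\neq0$.

For $\ell=3$, the $4$-cell of $\CP^\infty_+$ is $3$-locally spherical. This class lifts to $\CP^\infty_{-1}$ because $\pi_5\Sph=0$. On $\CP^\infty_{-2}$, the K-theory Thom class times a line bundle has Chern character
\[\frac{\exp x}{(\exp x-1)^2}=x^{-2}-\frac1{12}+\frac{x^2}{240}-\cdots .\]
The coefficient of $x^2$ is not $3$-integral. This proves the claim.

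By Lemma \ref{tc}, the claim gives a class in $\pi_{s-2}\TC(*)$ on which $\kappa$ is nonzero. It lifts to $A(*)^\wedge_\ell$ provided $\pi_{s-3}\Phi=0$. For $\ell=3$ this is part of (K4).

For $\ell\geq5$, (K4) makes $\pi_{2\ell-6}(\Phi;\Z/\ell)$ dual to $\pi_{5-2\ell}(L_{K(1)}K(\Z);\Z/\ell)$. By $(2\ell-2)$-periodicity and the Lichtenbaum-Quillen conjecture, proved by Rost and Voevodsky, the latter group is $K_3(\Z;\Z/\ell)$. It vanishes because $K_3(\Z)=\Z/48$ and $K_2(\Z)=\Z/2$. As $\Phi$ is $\ell$-complete, $\pi_{2\ell-6}\Phi=0$.

Finally $\pi_{s-2}A(*)$ is finitely generated, so the lift is congruent modulo $\ell$ to an integral class $w$. Then $\kappa w$ is nonzero modulo $\ell$, and we take $M=S^{s-2}$.
\end{proof}

\section{Sharpness}

It remains to turn K-theory classes into fibrations. Call a parametrized spectrum over a connected space $Y$ \emph{free} if it corresponds to a finitely generated free $\Q\Omega Y$-module. A \emph{free family} on a fibration $q:D\to X$ is a parametrized spectrum $V$ over $D$ which is free on each fiber. It has a class $[V]\in\Gamma_q(A)$. We give the two constructions first, and then the three technical lemmas on which they rest.

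The first construction uses a unit of $\Q\Omega Y$, much as \cite{LMN} uses a unit of a group ring. Compare also the examples with fiber $S^2\vee S^n$ in \cite{NS}.

\begin{prop}\label{sphere}
For each $k>2r$ there are a perfect fibration $p:E\to S^k$ with $r$-connected fibers and a class $v\in H^k(\Lambda E;\Z)$ such that $c^*v=0$, while $(\tr\tK(p))^*v$ generates $H^k(S^k;\Z)$.
\end{prop}

\begin{proof}
Write $k=a+b+1$ with $a,b\geq r$, and let $Y=S^{a+1}\times S^{b+1}$. Let $x$, $y$ and $z$ be the bottom classes of $\Omega S^{a+1}$, $\Omega S^{b+1}$ and $\Omega S^k$. By James' theorem, $\Q\Omega S^k$ is the free ring spectrum on $z$. So there is a ring map
\[f:\Q\Omega S^k\to\Q\Omega Y,\qquad f(z)=x\times y .\]
Extend scalars along $f$ in the tautological family of free rank one modules over $S^k$. This gives a free family $V$ on the trivial fibration $q:S^k\times Y\to S^k$. The map $\Q S^k\to L(Y)$ induced by $\tr[V]$ is $\THH(f)\circ c$.

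Let $d$ be the degree one operator on homology given by the circle action. For a sphere, $e_*d$ takes the bottom class of the loop space to a fundamental class. Since $k\geq3$, Lemma \ref{conn} shows that $e_*$ is an isomorphism on $H_k(\Lambda S^k)$. Hence $c_*[S^k]=\pm dz$. As $\THH(f)$ is equivariant, it takes this class to
\[\pm d(x\times y)=\pm\, dx\times y\pm x\times dy .\]
Let $v_0\in H^k(\Lambda Y)$ be the cross product of the pullbacks of generators along $e:\Lambda S^{a+1}\to S^{a+1}$ and $e':L(S^{b+1})\to S^b$. Then $c^*v_0=0$, and $v_0$ takes the value $\pm1$ on the displayed class.

Apply Lemma \ref{wedge} to $V$, and let $v$ be the pullback of $v_0$ along $E\to Y$. The term $\chi(q)$ contributes nothing, because the map $\Q S^k\to A(Y)$ that it induces factors through a point.
\end{proof}

The second construction needs a nontrivial Euler class, and a base for which loops in the fibers can be recognized among all loops. A join of coverings over a torus provides both.

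\begin{prop}\label{torus}
Suppose $n=r+s_\ell\leq2r$. Then there is a perfect fibration with $r$-connected fibers, over a finite complex of dimension at most $n$, for which \eqref{new} fails $\ell$-locally.
\end{prop}

\begin{proof}
\emph{The Euler class.} Put $m=r+2$ and $B=(S^1)^m$. Let $D\to B$ be the fiberwise join of the $m$ coverings pulled back from the connected $\ell^2$-fold coverings of the factors. Its fibers are $r$-connected finite complexes.

We have $C(Y*Y')=C(Y)\wedge C(Y')$, compatibly with $\eu$. So the cofiber of $\Q D\to\Q B$ is $(\Sigma\Sph/\ell^2)^{\wedge m}$. The map to it from $\Q B$ is the collapse to $S^m$, followed by the inclusion of the bottom cell. The identity of $\Sph/\ell^2$ has order $\ell^2$, so there is a map
\[\mu:(\Sigma\Sph/\ell^2)^{\wedge m}\to\Sigma^m\Sph/\ell^2\]
extending the inclusion of the bottom cell. Put $N=\Sigma^{m-2}\Sph/\ell^2$.

Since $B$ is aspherical, the constant loops are equivalent to a component of $\Lambda B$. Hence $\Lambda_BD$ is equivalent to a union of components of $\Lambda D$. Define $u:L(D)\to N$ to be $\mu e'$ on these components and zero on the others. Then $uc=0$.

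If $q$ is the pullback of $D$ to a space $X$ over $B$, and $\sigma\in\Gamma_q(A)$, write $u(\sigma)$ for the induced map
\[\Q X\to A(D)\overset{\tr}{\longrightarrow}L(D)\overset{u}{\longrightarrow}N .\]
This is additive in $\sigma$ and natural in $X$.

\emph{A section with $u(\sigma)\neq0$.} Take $M$ and $w$ from Proposition \ref{nontrivial}, and let $X=M\times B$. It has dimension $n\leq2r$. By (K1) and (K2), there is $\sigma\in\Gamma_q(A)$ such that $\epsilon\sigma$ and $w$ have the same image in $\Wh(*)^0(X)$. Thus $\kappa\epsilon\sigma=\kappa w$.

By Proposition \ref{linear}, $u(\sigma)$ is the collapse $\Q X\to\Sigma^\infty M\wedge S^m$, followed by the $m$-fold suspension of the essential map in Proposition \ref{nontrivial}. The collapse has a stable section, so $u(\sigma)\neq0$.

\emph{Realization.} The first of the $m$ coverings maps to $D$ over $B$. Pushing its constant sphere spectrum forward gives a free family of positive rank. So Lemma \ref{plus} provides an acyclic map $\tilde X\to X$, and $u(\sigma)$ remains nonzero on $\tilde X$. By Lemma \ref{skeleton} it is nonzero on the $n$-skeleton of $\tilde X$. The homotopy groups of $N$ are finite, so there are no essential phantom maps to $N$. Hence $u(\sigma)$ is nonzero on some finite subcomplex $X'$ of that skeleton.

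Let $q'$ be the pullback of $q$ to $X'$. There $\sigma$ is a difference of free families, so some free family $V$ on $q'$ has $u([V])\neq0$. Lemma \ref{wedge} gives a fibration $p$ over $X'$ with
\[u(\rho_*\chi(p))-u(\chi(q'))=u([V])\neq0 .\]
So for at least one of $p$ and $q'$, the pullback of $u$ is nonzero on $\tr\tK$. It is zero on $c\,\tBG$, and $N$ is $\ell$-local. That fibration is the required example.
\end{proof}

We finish with the three lemmas. The first two are fiberwise forms of Waldhausen's description of $A(Y)$ by wedges of spheres \cite[\S2.2]{W1}.

\begin{lemma}\label{wedge}
Let $q:D\to X$ be a perfect fibration with $r$-connected fibers over a finite complex, and let $V$ be a free family on $q$. Then there are a perfect fibration $p:E\to X$ with $r$-connected fibers and a map $\rho:E\to D$ over $X$ such that $\rho_*\chi(p)=\chi(q)+[V]$.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Let $Y$ be the fiber and $k$ the rank of $V$. The retractive space $Y\vee\bigvee_kS^i$ over $Y$ corresponds to the pointed $\Omega Y$-space $\bigvee_kS^i\wedge\Omega Y_+$. Its space of self-maps is $\prod_k\Omega^i\Sigma^i(\bigvee_k\Omega Y_+)$. By Freudenthal's theorem, stabilization is an $(i-1)$-connected map from its self-equivalences to $GL_k(\Q\Omega Y)$.

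Take $i$ even and greater than $\dim X+r+2$. Obstruction theory then realizes $\Sigma^iV$ by a family of such retractive spaces $\rho_x:E_x\to D_x$. The pushforward of the constant sphere spectrum along $\rho$ is the sum of the constant sphere spectrum and $\Sigma^iV$. Since $i$ is even, $[\Sigma^iV]=[V]$.
\end{proof}

\begin{lemma}\label{plus}
Let $q:D\to X$ have simply connected fibers and a free family $V_0$ of positive rank, and let $\sigma\in\Gamma_q(A)$. Then there is an acyclic map $\tilde X\to X$ such that $\sigma$ becomes a difference of free families on every finite complex over $\tilde X$.
\end{lemma}

\begin{proof}
Let $\mathcal M_x\simeq\coprod_kBGL_k(\Q\Omega D_x)$ be the space of free parametrized spectra over $D_x$. Let $\mathcal M^\infty_x$ be its mapping telescope under addition of $V_0|_{D_x}$. On the $i$th stage, send $V$ to $[V]-i[V_0]$. This defines a family of maps
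\[\mathcal M^\infty_x\simeq\Z\times BGL_\infty(\Q\Omega D_x)\longrightarrow\Omega^\infty A(D_x).\]
Since $K_0(\Z)=\Z$, each of them is a plus construction \cite[Theorem 2.2.1]{W1}, and so is acyclic.

Let $\tilde X$ be the pullback of this family of maps along $\sigma$. Then $\tilde X\to X$ has acyclic fibers, and over $\tilde X$ the section $\sigma$ lifts to the telescopes. Over a finite complex the lift comes from a finite stage.
\end{proof}

\begin{lemma}\label{skeleton}
Let $X$ be a CW complex with $H^k(X;G)=0$ for all $k>n$ and all abelian groups $G$. Then a map out of $\Q X$ which is null on the $n$-skeleton is null.
\end{lemma}

\begin{proof}
The spectrum $\Sigma^\infty(X/X^{(n)})$ is $(n+1)$-connective. By obstruction theory, the quotient map to it from $\Q X$ is null. A map which is null on $X^{(n)}$ factors through this quotient map.
\end{proof}

\end{document}
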